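\documentclass[10pt]{article}
\usepackage[authoryear,round]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand\R{\mathbb{R}}
\newcommand\Cb{\mathbb{C}}
\newcommand\Eb{\mathbb{E}}
\newcommand\Pb{\mathbb{P}}
\newcommand\Ac{\mathscr{A}}
\newcommand\Bc{\mathscr{B}}
\newcommand\Cc{\mathscr{C}}
\newcommand\Dc{\mathscr{D}}
\newcommand\Ec{\mathscr{E}}
\newcommand\Lc{\mathscr{L}}
\newcommand\Pc{\mathscr{P}}
\newcommand\Qc{\mathscr{Q}}
\newcommand\Wc{\mathscr{W}}
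\newcommand\mf{\mathfrak{m}}
\newcommand\p{\partial}
\newcommand\eps{\varepsilon}
\newcommand\dd{\mathrm{d}}
\newcommand\ee{\mathrm{e}}
\newcommand\ii{\mathtt{i}}
\renewcommand\phi{\varphi}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title{Convergent analytical expansions for parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Closed-form expansions for parabolic equations are accurate for short times but in general diverge. We show that explicit weights, which do not depend on the equation, turn them into closed-form approximations of the fundamental solution that converge on every time interval. This holds in any dimension, for uniformly parabolic operators with time-dependent coefficients that are bounded and analytic in a strip. With $N$ derivatives of the coefficients at one point, the error over a time $\tau$ is $\exp(-c\log^2(N\tau)/\tau)$. Up to the value of $c$, no method based on the same data does better. The same weights sum the expansion of Lorig, Pagliarani and Pascucci for data of exponential type. We also prove, with no ellipticity assumption, that small-noise expansions of analytic diffusions are Borel summable.
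\end{abstract}

\section{Introduction}

Explicit approximations of transition densities and option prices are widely used in probability, econometrics and mathematical finance: see, among many others, \cite{Watanabe}, \cite{KT}, \cite{AS02,AS08}, \cite{LPP} and \cite{YCW}. Their common subject is the Cauchy problem
\begin{equation}\label{eq:pde}
\begin{cases}
(\p_t+\Ac)u(t,x)=0, & t\in[0,T[,\ x\in\R^d,\\
u(T,x)=\phi(x), & x\in\R^d,
\end{cases}
\qquad\qquad \Ac=\Ac(t)=\sum_{|\alpha|\le2}a_\alpha(t,x)D^\alpha ,
\end{equation}
and its fundamental solution $\Gamma(t,x;T,y)$. A typical approximation of $\Gamma$ is a Gaussian function times a polynomial, computed from finitely many derivatives of the coefficients at $x$.

\cite{LPP} construct such approximations at every order $N$ and in every dimension, and they bound the error by $C_N(T-t)^{(N+1)/2}$ times a Gaussian kernel. They point out that this gives no convergence as $N\to\infty$. To reach long times they compose $m$ short-time approximations, which requires an integral in dimension $md$, so the closed form is lost. Later work has confirmed that divergence is a real obstacle. \cite{LP} prove that the short-maturity expansion in the uncorrelated log-normal SABR model diverges in general at every maturity. \cite{KLM} find that a broad class of density and price expansions does not converge, and they advise keeping only a few terms.

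The known convergent series need more than local data. The terms of the parametrix series are multiple space-time integrals \citep{Friedman}. The orthogonal expansions of \cite{AS02} and \cite{FMS} use the exact conditional moments, which are explicit only in special models. Three questions therefore remain. (i) Are there closed-form approximations of $\Gamma$, built from derivatives at one point, that converge for fixed $T-t$? (ii) How fast can they converge? (iii) Can the exact solution be recovered from the terms of the divergent expansions? We obtain the following answers.
\begin{enumerate}
\item We construct approximations of $\Gamma$, each a Gaussian times a polynomial, that converge faster than any power of $N$ on every time interval (Theorem \ref{th:kernel}).
\item We prove that their rate is optimal, jointly in $N$ and $T-t$, among all methods that use $N$ derivatives of the coefficients at $x$ (Theorem \ref{th:lower}).
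\item We prove that the series of \cite{LPP}, with explicit weights inserted, converges to the exact solution at every maturity for data of exponential type. This includes the characteristic function (Theorem \ref{th:taylor}).
\item We prove that the small-noise expansion of a possibly degenerate diffusion, with analytic coefficients of linear growth, is Borel summable at every noise level (Theorem \ref{th:noise}).
\end{enumerate}
All the positive results assume analyticity in space. Some such hypothesis is unavoidable, because the derivatives at one point of merely smooth coefficients do not determine $u$.

The closest earlier result that we know is due to \cite{Babin}. If $-\Ac$ is positive, self-adjoint and independent of time, and the coefficients and the datum are analytic, he represents the solution as a limit of explicit polynomials in $\Ac$ applied to $\phi$, and he estimates the rate. We claim no novelty for that case. Our setting has no spectral theorem, the operators $\Ac(t)$ need not commute, and the datum may be a Dirac mass. Borel summability of formal solutions of heat equations is studied by \cite{LMS}, \cite{CPT} and \cite{Lysik}. For the heat kernel itself, \cite{Harge} and \cite{AlSm} prove it for certain lower order perturbations of the Laplacian. For a general analytic metric, \cite{LLT} prove that the Borel transform converges near the origin.

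The main step in our proofs is a bound on all the derivatives of the solution with respect to a complex factor placed in front of $\Ac$. It shows that $u(t,x)$ is a one-dimensional Gaussian average of a function that is holomorphic in a strip and has explicit Taylor coefficients. This is a time-dependent substitute for the transmutation between heat and wave equations used by \cite{Kannai}. Several other ingredients are classical: the iterated commutators of \cite{Nelson}, estimates of elliptic iterates as in \cite{KN}, the Laplace inversion behind Nevanlinna's theorem \citep{Sokal}, summation by conformal mapping \citep{LGZJ}, and the Hermite kernels of \cite{Hoffman}.

Section \ref{sec:weights} contains our assumptions and the definition of the weights. The four theorems are stated in Section \ref{sec:main}, and Section \ref{sec:finance} describes their consequences for pricing and estimation. They are proved, in order, in Sections \ref{sec:kernel}--\ref{sec:noise}.

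\section{Expansions and summation weights}\label{sec:weights}

For $r>0$ let $S_r=\{z\in\Cb^d:|\im z_i|<r,\ i=1,\dots,d\}$, and let $\|f\|_r$ be the supremum of $|f|$ on $S_r$. The letter $Z$ always denotes a scalar standard normal variable. We fix an arbitrary $\overline T>0$, take $0\le t<T\le\overline T$, and write $\tau=T-t$.

\begin{assumption}\label{ass:main}
There are constants $M\ge2$ and $\rho\in\,]0,1]$ with the following properties.
\begin{enumerate}
\item[i)] \emph{Ellipticity:} the coefficients are real, and $\sum_{|\alpha|=2}a_\alpha(s,y)\xi^\alpha\ge M^{-1}|\xi|^2$ for $s\in[0,\overline T]$ and $y,\xi\in\R^d$.
\item[ii)] \emph{Analyticity:} each $a_\alpha(s,\cdot)$ extends holomorphically to $S_\rho$, and
\[
\|a_\alpha(s,\cdot)\|_\rho\le M,\qquad \|a_\alpha(s,\cdot)-a_\alpha(s',\cdot)\|_\rho\le M|s-s'|,\qquad s,s'\in[0,\overline T].
\]
\end{enumerate}
\end{assumption}

For $\phi$ of at most exponential growth, the solution of \eqref{eq:pde} means $u(t,x)=\int\Gamma(t,x;T,y)\phi(y)\,\dd y$. We use two formal expansions of $u$. The first is the It\^o--Taylor series $\sum_k\Pc_k\phi$, where $\Pc_0$ is the identity and
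\begin{equation}\label{eq:Pk}
\Pc_k=\int_{t<s_1<\dots<s_k<T}\Ac(s_1)\cdots\Ac(s_k)\,\dd s_1\cdots\dd s_k .
\end{equation}
This is a differential operator of order $2k$. At $x$ it involves only the derivatives $D^\beta a_\alpha(\cdot,x)$ with $|\beta|\le2k-2$. If $\Ac$ does not depend on time, then $\Pc_k=\tau^k\Ac^k/k!$.

The second is the Taylor expansion $\sum_nu_n$ of \cite{LPP}, centered at $x$. One sets
\[
\Ac_n=\sum_{|\alpha|\le2}\sum_{|\beta|=n}\frac{D^\beta a_\alpha(s,x)}{\beta!}(y-x)^\beta D_y^\alpha
\]
and defines $u_n=u_n(s,y)$ by
\begin{equation}\label{eq:un}
(\p_s+\Ac_0)u_n=-\sum_{h=1}^n\Ac_hu_{n-h},\qquad u_0(T,\cdot)=\phi,\qquad u_n(T,\cdot)=0\quad(n\ge1).
\end{equation}
Those authors express each $u_n$ as an explicit differential operator applied to the Gaussian solution $u_0$. Analyticity does not make this series converge.

\begin{example}\label{ex:div}(Divergence at every maturity)\\
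Let $d=1$, $\Ac=\frac12\p_y^2+(1+y^2)^{-1}$, $\phi=1$ and $x=0$. Then $u_0\ge1$, the odd terms vanish, and $\Ac_{2j}=(-1)^jy^{2j}$ for $j\ge1$. By induction and Duhamel's formula, $(-1)^ju_{2j}\ge0$. Keeping only the term $h=2j$ in \eqref{eq:un} gives
\[
|u_{2j}(t,0)|\ge\int_0^\tau\Eb\big[(\sqrt sZ)^{2j}\big]\dd s=\frac{(2j-1)!!\,\tau^{j+1}}{j+1},
\]
which tends to infinity for every $\tau>0$.
\end{example}

\begin{definition}\label{def:weights}
Let $\mf_n=\Eb[(1+Z)Z^n]$, which is $(n-1)!!$ for even $n$ and $n!!$ for odd $n$. Let $Q_{N,n}(y)$ be the Taylor polynomial of degree $N$ at $0$ of $(\artanh y)^n$. For $\sigma>0$ and $0\le n\le N$, the \emph{summation weights} are
\begin{equation}\label{eq:weights}
\omega_{N,n}(\sigma)=\frac{\Eb\big[(1+Z)\,Q_{N,n}(\tanh\sigma Z)\big]}{\sigma^n\,\mf_n}.
\end{equation}
\end{definition}

The polynomial $Q_{N,n}$ has nonnegative coefficients and the parity of $n$. Hence $0<\omega_{N,n}(\sigma)\le1$, and $\omega_{N,n}(\sigma)\to1$ as $N\to\infty$ for fixed $n$ and $\sigma$. The weights depend on the single parameter $\sigma$ and can be tabulated once for all equations. Errors will be measured by
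\[
J=J(N,\sigma)=\sigma^{-2}\log^2(N\sigma^2).
\]

\section{Main results: convergent closed-form solutions and sharp error bounds}\label{sec:main}

For an integer $K\ge1$ let
\[
G_K(y)=\sum_{j=0}^{K-1}\frac1{j!}\Big(-\frac\Delta K\Big)^j\Big(\frac K{4\pi}\Big)^{d/2}\ee^{-K|y|^2/4}.
\]
Our approximation of the fundamental solution is
\begin{equation}\label{eq:approx}
\Gamma_{N,K,\sigma}(t,x;T,y)=\sum_{0\le 2k\le N}\omega_{N,2k}(\sigma)\,\Pc_kG_K(x-y),
\end{equation}
where $\Pc_k$ acts on $x$. As a function of $y$, this is a Gaussian times a polynomial of degree less than $N+2K$. It uses only the derivatives $D^\beta a_\alpha(\cdot,x)$ with $|\beta|\le N$, and it contains no integral over the state space.

\begin{theorem}\label{th:kernel}
Let Assumption \ref{ass:main} hold and let $R\ge1$. There are constants $C\ge1$ and $c>0$, depending only on $d,M,\rho,\overline T$ and $R$, such that if $\sigma^2\ge C\tau$, $N\sigma^2\ge1$ and $K\ge1$, then
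\begin{equation}\label{eq:kernel}
\big|(\Gamma-\Gamma_{N,K,\sigma})(t,x;T,y)\big|\le\ee^{C(\sigma^2+1/\tau)}\big(\ee^{-cK}+\ee^{CK-J/64}\big)\ee^{-R|x-y|},\qquad x,y\in\R^d.
\end{equation}
In particular, the following hold with constants $C',c'>0$ that depend on the same quantities.
\begin{enumerate}
\item[i)] If $\sigma^2=C\tau$ and $K=\lceil J/(128C)\rceil$, then for $N\tau\ge C'$
\begin{equation}\label{eq:rate}
\big|(\Gamma-\Gamma_{N,K,\sigma})(t,x;T,y)\big|\le\exp\Big(-c'\,\frac{\log^2(N\tau)}{\tau}\Big)\ee^{-R|x-y|}.
\end{equation}
\item[ii)] If $\sigma^2=\log\log N$ and $K=\lceil(\log N/\log\log N)^2\rceil$, then for each $\tau$ and all large $N$ the error is at most $\ee^{-c'K-R|x-y|}$.
\end{enumerate}
\end{theorem}

The choice in ii) does not depend on the operator, the dimension or the maturity. Thus one sequence of formulas converges, faster than any power of $N$, for every equation that satisfies Assumption \ref{ass:main}.

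The next result shows that the form of \eqref{eq:rate} is dictated by the problem.

\begin{theorem}\label{th:lower}
Let $N\tau\ge3$ and $x\in\R^d$. There are two operators, independent of time and without lower order terms, that satisfy Assumption \ref{ass:main} with $M=2$ and $\rho=1$, whose coefficients have the same derivatives at $x$ up to order $N$, and whose fundamental solutions satisfy
\[
\sup_{y\in\R^d}\ee^{|x-y|}\big|(\Gamma^1-\Gamma^0)(t,x;T,y)\big|\ge c\exp\Big(-8\,\frac{\log^2(N\tau)}\tau\Big).
\]
Here $c>0$ depends only on $d$.
\end{theorem}

A method that uses only these derivatives, linear or not, gives the same answer for both operators. For one of them its error is at least half the above amount. Hence \eqref{eq:rate} is the optimal worst-case rate, up to the constant in the exponent.

We now return to the series \eqref{eq:un}.

\begin{theorem}\label{th:taylor}
Let Assumption \ref{ass:main} hold. Let $\phi$ be entire, with $|\phi(x+z)|\le\ee^{b|z|}$ on $\Cb^d$ for some $b\ge1$. Then the series $g(z)=\sum_{n\ge0}u_n(t,x)z^n/\mf_n$ converges near $0$ and continues holomorphically to the strip $|\im z|<c/\sqrt\tau$. There it satisfies $|g(z)|\le\exp(Cb^2(1+\sqrt\tau|z|))$, and
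\[
u(t,x)=\Eb[(1+Z)g(Z)].
\]
Moreover, if $\sigma^2\ge C\tau$ and $N\sigma^2\ge1$, then
\begin{equation}\label{eq:taylor}
\Big|u(t,x)-\sum_{n=0}^N\omega_{N,n}(\sigma)u_n(t,x)\Big|\le\exp\Big(Cb^4(\sigma^2+\sigma^{-2})-\frac J{64}\Big).
\end{equation}
The constants $C,c>0$ depend only on $d,M,\rho$ and $\overline T$.
\end{theorem}

\begin{remark}
Once again $\sigma^2=\log\log N$ gives convergence for all equations at once. The theorem applies to Example \ref{ex:div}, to polynomials, and to $\phi(y)=\ee^{\ii\xi\cdot y}$ for every $\xi\in\Cb^d$. It therefore recovers the whole Fourier transform of $\Gamma$ from the divergent series. We do not claim that the weighted sums in \eqref{eq:taylor} converge for non-smooth $\phi$. Such data are covered by Theorem \ref{th:kernel}.
\end{remark}

Our last result needs no ellipticity, no boundedness of the coefficients and no uniform radius of analyticity. We identify a vector field $V$ with the operator $V\cdot\nabla$.

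\begin{assumption}\label{ass:deg}
The vector fields $V_0,\dots,V_m:[0,T]\times\R^d\to\R^d$ and all their spatial derivatives are continuous. Each spatial derivative of order at least one is bounded. For every compact set $\Omega\subset\R^d$ there is $C_\Omega$ such that $|D^\beta V_i|\le C_\Omega^{|\beta|+1}\beta!$ on $[0,T]\times\Omega$ for all $\beta$.
\end{assumption}

For $\lambda>0$ let $X^\lambda$ be the diffusion with $X_0^\lambda=x$ and generator $V_0+\lambda\sum_{i=1}^mV_i^2$. In Stratonovich form,
\[
\dd X^\lambda_s=V_0(s,X_s^\lambda)\,\dd s+\sqrt{2\lambda}\,\sum_{i=1}^mV_i(s,X^\lambda_s)\circ\dd W^i_s .
\]

\begin{theorem}\label{th:noise}
Let Assumption \ref{ass:deg} hold. Let $\phi:\R^d\to\Cb$ be real analytic, and suppose that $\phi$ and each of its derivatives are bounded. Then $F(\lambda)=\Eb[\phi(X^\lambda_T)]$ has an asymptotic expansion $\sum_kc_k\lambda^k$ as $\lambda\downarrow0$. The series $B(\zeta)=\sum_kc_k\zeta^k/k!$ converges near $0$ and continues analytically along $[0,\infty[$, where $|B(\zeta)|\le C\ee^{C\sqrt\zeta}$ for some $C$. Furthermore,
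\begin{equation}\label{eq:borel}
F(\lambda)=\int_0^\infty\ee^{-\zeta}B(\lambda\zeta)\,\dd\zeta\qquad\text{for every }\lambda>0.
\end{equation}
\end{theorem}

\section{Applications to financial mathematics}\label{sec:finance}

Consider a multifactor local-stochastic volatility model whose pricing operator satisfies Assumption \ref{ass:main}. The short rate and the default intensity enter through the coefficient of order zero. Let $\phi$ be a measurable payoff with $|\phi(y)|\le C\ee^{(R-1)|y-x|}$. Integrating \eqref{eq:rate} against $\phi$ shows that
\[
\sum_{0\le 2k\le N}\omega_{N,2k}(\sigma)\,\Pc_k(G_K*\phi)(x)
\]
converges to the price at the rate \eqref{eq:rate}, for every maturity. For a Call, a Put or a digital option, this sum is a finite combination of derivatives of a Black--Scholes price. If Assumption \ref{ass:main} holds uniformly over a parametric family, then \eqref{eq:approx} also approximates the likelihood of any finite sample uniformly in the parameter. The sampling interval stays fixed, and the diffusion need not be reducible in the sense of \cite{AS08}.

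Theorem \ref{th:noise}, with $\phi(y)=\ee^{\ii\xi\cdot y}$, represents characteristic functions of degenerate models as Borel sums. It covers every stochastic differential equation with affine drift and affine noise coefficients. Examples are the normal SABR model and the Black--Scholes price paired with its time integral, which underlies arithmetic Asian options.

Square-root models such as Heston's satisfy neither of our assumptions. We have also made no attempt to optimize the constants, and the theorems do not say how large $N$ must be in a given model.

\section{Proof of Theorem \ref{th:kernel}: convergence to the fundamental solution}\label{sec:kernel}

In Sections \ref{sec:kernel}--\ref{sec:taylor} we translate so that $x=0$. Unless stated otherwise, $C$ and $c$ are positive constants that depend only on $d,M,\rho,\overline T$ and may change from line to line. We write $\|\cdot\|$ for the norm of $L^2(\R^d;\Cb)$ and $H^\infty=\bigcap_nH^n(\R^d)$.

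We use two standard facts. First, let $\Bc(s)$ be a second order operator with complex coefficients that are piecewise continuous in $s$ with values in $C^n_b(\R^d)$ for every $n$, and suppose that $\re\sum_{|\alpha|=2}b_\alpha\xi^\alpha$ is uniformly positive definite. By the energy method, the problem $(\p_s+\Bc)v=0$ with $v(T)\in H^\infty$ has a unique solution in $C([t,T];H^\infty)$. This solution depends continuously on the coefficients and the datum, and holomorphically on a parameter if they do. Second, for real coefficients that are continuous in time, the fundamental solution satisfies Gaussian upper bounds and represents the unique classical solution of at most exponential growth \citep[Chapter 1]{Friedman}.

Fix $\nu\ge1$. For $\Ec=\sum_{|\alpha|\le2}e_\alpha D^\alpha$ with coefficients holomorphic on $S_\rho$, set
\[
[\Ec]=\max_{\alpha}\nu^{|\alpha|-2}\|e_\alpha\|_\rho .
\]
Let $\Cc_\nu$ be the convex set of such operators $\Bc$ with $[\Bc]\le M_1$ whose second order coefficients are real on $\R^d$ and elliptic with constant $M^{-1}$. Here $M_1$ depends only on $d$ and $M$, and is fixed in the proof of Proposition \ref{prop:rep}. On $\R^d$, every $\Bc\in\Cc_\nu$ can be written as
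\begin{equation}\label{eq:div}
\Bc=\dive(a\nabla)+b_1\cdot\nabla+b_0,\qquad a\text{ real symmetric},\quad a\ge M^{-1},\quad|b_1|\le C\nu,\quad|b_0|\le C\nu^2 .
\end{equation}

The first lemma compares high powers of these operators. The essential point is that the constant in \eqref{eq:b} does not grow with $j$.

\begin{lemma}\label{lem:powers}
There is $\kappa\ge8/\rho$, depending only on $d,M,\rho$, with the following property. Let $k\ge1$, $L=\kappa(k+\nu)$ and $|v|_n=\max_{|\beta|\le n}L^{-|\beta|}\|D^\beta v\|$. Let $\Bc,\Bc'\in\Cc_\nu$, $\Lambda=L^2-\Bc$ and $\Lambda'=L^2-\Bc'$. Then, for $v\in H^\infty$ and every $\Ec$ as above,
\begin{align}
C^{-j}L^{2j}|v|_{2j}\le\|\Lambda^jv\|&\le C^jL^{2j}|v|_{2j}, &&0\le j\le k,\label{eq:a}\\
\|\Lambda^j\Ec v\|&\le C[\Ec]\,\|\Lambda^{j+1}v\|, &&0\le j<k,\label{eq:b}\\
\|(\Lambda')^jv\|&\le\ee^{Cj[\Bc'-\Bc]}\|\Lambda^jv\|, &&0\le j\le k.\label{eq:c}
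\end{align}
\end{lemma}

\begin{proof}
The constants in this proof do not depend on $\kappa$, provided that $\kappa$ is large. By \eqref{eq:div},
\[
\re\langle\Lambda v,v\rangle\ge\tfrac12L^2\|v\|^2+(2M)^{-1}\|\nabla v\|^2,
\]
so $L^2\|v\|+L\|\nabla v\|\le C\|\Lambda v\|$. Together with the elliptic estimate $\|D^2v\|\le C(\|\dive(a\nabla v)\|+\|\nabla v\|)$, this gives $L^2|v|_2\le C\|\Lambda v\|$.

Let $|\beta|\le n\le2k$. Cauchy's inequalities give $|D^\gamma b_\alpha|\le M_1L^{2-|\alpha|}\gamma!\rho^{-|\gamma|}$ on $\R^d$ for the coefficients of $\Bc$. Since $\binom\beta\gamma\gamma!\le n^{|\gamma|}$, Leibniz's rule yields
\[
\|[D^\beta,\Bc]v\|\le CL^{|\beta|+2}|v|_{n+2}\sum_{\gamma\ne0}\Big(\frac{2k}{\rho L}\Big)^{|\gamma|}\le\frac C\kappa L^{|\beta|+2}|v|_{n+2}.
\]
Therefore $|\Lambda v|_n\le CL^2|v|_{n+2}$. Applying the estimate of the previous paragraph to $D^\beta v$, we also get $L^2|v|_{n+2}\le C|\Lambda v|_n+C\kappa^{-1}L^2|v|_{n+2}$. The last term is absorbed for large $\kappa$, and \eqref{eq:a} follows by iteration.

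To prove \eqref{eq:b}, set $\Ec_0=\Ec$ and $\Ec_{l+1}=[\Lambda,\Ec_l]=-[\Bc,\Ec_l]$. Then $\Ec_l$ has order at most $l+2$, and
\begin{equation}\label{eq:ad}
\Lambda^j\Ec=\sum_{l=0}^j\binom jl\Ec_l\Lambda^{j-l}.
\end{equation}
For $\Qc=\sum_{|\beta|\le m}q_\beta D^\beta$ let $\|\Qc\|_{m,r}=\sum_\beta L^{|\beta|-m}\|q_\beta\|_r$. We claim that
\begin{equation}\label{eq:comm}
\|[\Bc,\Qc]\|_{m+1,r-\eta}\le C(m+\eta^{-1})\|\Qc\|_{m,r},\qquad m\le2k,\quad L^{-1}\le\eta<r\le\rho/2 .
\end{equation}
Indeed,
\[
[b_\alpha D^\alpha,q_\beta D^\beta]=b_\alpha\sum_{0\ne\gamma\le\alpha}\binom\alpha\gamma(D^\gamma q_\beta)D^{\alpha+\beta-\gamma}-q_\beta\sum_{0\ne\gamma\le\beta}\binom\beta\gamma(D^\gamma b_\alpha)D^{\alpha+\beta-\gamma}.
\]
By Cauchy's inequalities, the two sums contribute to the left side of \eqref{eq:comm} at most $L^{|\beta|-m}\|q_\beta\|_r$ times, respectively,
\[
CL\sum_{1\le|\gamma|\le2}(\eta L)^{-|\gamma|}\le\frac C\eta\qquad\text{and}\qquad CL\sum_{\gamma\ne0}\Big(\frac{2m}{\rho L}\Big)^{|\gamma|}\le Cm .
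\]
This proves the claim. For $1\le l\le j$, start from $\|\Ec\|_{2,\rho/2}\le C[\Ec]$ and apply \eqref{eq:comm} $l$ times with $\eta=\rho/(4l)$. We obtain $\|\Ec_l\|_{l+2,\rho/4}\le C(Cl)^l[\Ec]$. This also holds for $l=0$, with $0^0=1$. By \eqref{eq:a}, for $f\in H^\infty$,
\[
\|\Ec_lf\|\le C(Cl)^l[\Ec]L^{l+2}|f|_{2l+2}\le C[\Ec](Cl/L)^l\|\Lambda^{l+1}f\|.
\]
Insert this in \eqref{eq:ad} and use $\binom jll^l\le(\ee k)^l$. The resulting series is dominated by $\sum_l(C/\kappa)^l$, which proves \eqref{eq:b} for large $\kappa$.

Finally, let $\Ec=\Bc'-\Bc$ and $\Lambda_r=\Lambda-r\Ec$ for $0\le r\le1$. By convexity, \eqref{eq:b} applies to $\Lambda_r$. Hence
\[
\|\p_r\Lambda_r^jv\|\le\sum_{i<j}\|\Lambda_r^i\Ec\Lambda_r^{j-1-i}v\|\le Cj[\Ec]\,\|\Lambda_r^jv\|,
\]
and Gronwall's inequality gives \eqref{eq:c}.
\end{proof}

\begin{lemma}\label{lem:deriv}
Let $\Bc(s)\in\Cc_\nu$ for $s\in[t,T]$, with $[\Bc(s)-\Bc(s')]\le M_1|s-s'|$. Let $f$ satisfy $\|D^\beta f\|\le\beta!\rho^{-|\beta|}$ for all $\beta$. For $\re\theta>0$ set $F(\theta)=v(t,0)$, where $(\p_s+\theta\tau^{-1}\Bc(s))v=0$ and $v(T)=f$. Then $F$ is holomorphic and
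\begin{equation}\label{eq:deriv}
|F^{(k)}(\theta)|\le C^{k+1}(2k)!\,\exp\Big(\nu+C\nu^2\frac{|\theta|^2}{\re\theta}\Big),\qquad k\ge0 .
\end{equation}
Moreover $F^{(k)}(0+)=k!\,\tau^{-k}\Pc^{\Bc}_kf(0)$, where $\Pc_k^{\Bc}$ is given by \eqref{eq:Pk} with $\Bc$ in place of $\Ac$.
\end{lemma}

\begin{proof}
For $\Bc\in\Cc_\nu$, the representation \eqref{eq:div} gives
\[
\re\langle\theta\Bc v,v\rangle\le-\frac{\re\theta}M\|\nabla v\|^2+C|\theta|\big(\nu\|\nabla v\|\,\|v\|+\nu^2\|v\|^2\big)\le C\nu^2\frac{|\theta|^2}{\re\theta}\|v\|^2 .
\]
Thus the holomorphic semigroup $\ee^{\theta\Bc}$ has $L^2$ operator norm at most $\exp(C\nu^2|\theta|^2/\re\theta)$. It preserves $H^\infty$ and commutes with $\Bc$.

Let $\Bc_i=\Bc(t+i\tau/n)$ and $F_n(\theta)=(\ee^{\theta\Bc_1/n}\cdots\ee^{\theta\Bc_n/n}f)(0)$. By continuous dependence on the coefficients, $F_n\to F$ pointwise. By the multinomial formula, $F_n^{(k)}(\theta)$ is a convex combination of the values at $0$ of the functions
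\[
h=\Bc_1^{k_1}\ee^{\theta\Bc_1/n}\cdots\Bc_n^{k_n}\ee^{\theta\Bc_n/n}f,\qquad k_1+\dots+k_n=k .
\]
Use Lemma \ref{lem:powers} with $k+d$ in place of $k$, so that $L=\kappa(k+d+\nu)$, and let $\Lambda_i=L^2-\Bc_i$. Sobolev's inequality and \eqref{eq:a} give $|h(0)|\le C\|\Lambda_1^dh\|$.

We remove the factors of $h$ from left to right. By \eqref{eq:b}, each factor $\Bc_i$ costs a constant $C$ and raises the power of $\Lambda_i$ by one. Each semigroup commutes with $\Lambda_i$ and costs $\exp(C\nu^2|\theta|^2/(n\re\theta))$. By \eqref{eq:c}, each passage from $\Lambda_i$ to $\Lambda_{i+1}$ costs at most $\exp(C(k+d)\tau/n)$. Consequently
\[
|h(0)|\le C^{k+1}\exp\Big(C\nu^2\frac{|\theta|^2}{\re\theta}\Big)\|\Lambda_n^{k+d}f\|.
\]
Since $\rho L\ge2(k+d)$, we have $|f|_{2k+2d}\le1$. So \eqref{eq:a} gives
\[
\|\Lambda_n^{k+d}f\|\le(CL^2)^{k+d}\le C^{k+1}(2k+2d)!\,\ee^{k+d+\nu}\le C^{k+1}(2k)!\,\ee^\nu .
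\]
This proves \eqref{eq:deriv} for $F_n$, uniformly in $n$, and then for $F$ by Vitali's theorem.

For piecewise constant coefficients, the formula for the derivatives at $0+$ follows by letting $\theta\downarrow0$ in the multinomial expansion. The functions $F_n^{(k)}$ are Lipschitz on $]0,1]$, uniformly in $n$, so the formula passes to the limit.
\end{proof}

The next lemma converts \eqref{eq:deriv} into a Gaussian representation.

\begin{lemma}\label{lem:gauss}
Let $b,p\ge1$. Let $F$ be holomorphic for $\re\theta>0$, with $|F^{(k)}(\theta)|\le b^k(2k)!\exp(p^2|\theta|^2/\re\theta)$ for all $k\ge0$. There are $\delta,C>0$, depending only on $b$, such that
\[
w(\zeta)=\sum_{k\ge0}F^{(k)}(0+)\frac{\zeta^{2k}}{(2k)!}
\]
continues holomorphically to $|\im\zeta|<\delta$, with $|w(\zeta)|\le C\ee^{2p|\zeta|}$. Moreover $F(\theta)=\Eb[w(\sqrt{2\theta}Z)]$ for all $\theta>0$.
\end{lemma}

\begin{proof}
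The sets $\{|\theta|^2\le r\re\theta\}$ are discs with $0$ on their boundary. On each of them every derivative of $F$ is bounded, hence Lipschitz, and extends to $0$. For real $\zeta$ define
\[
\Wc F(\zeta)=F(0)+\frac{\sqrt\pi}{2\pi\ii}\int_{\re z=r}\ee^zz^{-1/2}\Big(F\Big(\frac{\zeta^2}{4z}\Big)-F(0)\Big)\dd z .
\]
The integrand is $O(|z|^{-3/2})$, so the integral converges absolutely and does not depend on $r>0$. For $\theta=\zeta^2/(4z)$ we have $|\theta|^2/\re\theta=\zeta^2/(4r)$. Taking $r=1+p|\zeta|/2$, and replacing $F$ by $F^{(k)}$, we find
\begin{equation}\label{eq:Wbound}
|\Wc F^{(k)}(\zeta)|\le Cb^{k+1}(2k+2)!\,(1+\zeta^2)\ee^{p|\zeta|}.
\end{equation}
The first two derivatives of the integrand in $\zeta$ are also $O(|z|^{-3/2})$, locally uniformly in $\zeta$. A direct computation gives
\[
z^{-1/2}\,\p_\zeta^2\Big[F\Big(\frac{\zeta^2}{4z}\Big)\Big]=-\p_z\Big[z^{-1/2}F'\Big(\frac{\zeta^2}{4z}\Big)\Big].
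\]
Integrate by parts and use the improper integral $\frac1{2\pi\ii}\int_{\re z=r}\ee^zz^{-1/2}\dd z=\pi^{-1/2}$. The result is $(\Wc F)''=\Wc F'$.

Hence $w:=\Wc F$ is even and smooth, with $w^{(2k)}=\Wc F^{(k)}$ and $w^{(2k)}(0)=F^{(k)}(0)$. The odd derivatives are $w^{(2k+1)}(\zeta)=\int_0^\zeta w^{(2k+2)}$. By \eqref{eq:Wbound}, $|w^{(n)}(\zeta)|\le C^{n+1}n!\,\ee^{2p|\zeta|}$ on $\R$ for every $n$. Taylor expansion at real points now gives the continuation and its bound.

The function $z^{-1/2}(F(1/z)-F(0))$ is holomorphic and $O(|z|^{-3/2})$ in every half-plane $\re z\ge r>0$. It is therefore the Laplace transform of its Bromwich integral, which by a change of variable is $q\mapsto(w(2\sqrt q)-F(0))/\sqrt{\pi q}$. At $z=1/\theta$ this identity reads
\[
F(\theta)=\frac1{\sqrt{\pi\theta}}\int_0^\infty\ee^{-\zeta^2/(4\theta)}w(\zeta)\,\dd\zeta=\Eb[w(\sqrt{2\theta}Z)].\qedhere
\]
\end{proof}

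We state the resulting representation for complex lower order coefficients, which will be needed in Section \ref{sec:taylor}.

\begin{proposition}\label{prop:rep}
Let $\nu\ge1$. Let $\Ac'(s)$ have the same second order coefficients as $\Ac(s)$, with $[\Ac'(s)]\le M$ and $[\Ac'(s)-\Ac'(s')]\le M|s-s'|$. Let $\phi$ be holomorphic on $S_\rho$, with $|\phi(z)|\le\ee^{\nu|z|}$. Then
\[
w(\zeta)=\sum_{k\ge0}\frac{k!}{(2k)!\,\tau^k}\,\Pc_k^{\Ac'}\phi(0)\,\zeta^{2k}
\]
continues holomorphically to $|\im\zeta|<\delta$, where $|w(\zeta)|\le\ee^{C\nu(1+|\zeta|)}$. The constants $C$ and $\delta\in\,]0,1]$ depend only on $d,M,\rho,\overline T$. If $\Ac'$ has real coefficients and $\lambda>0$, then the solution of $(\p_s+\lambda\Ac')u=0$ with $u(T)=\phi$ satisfies
\[
u(t,0)=\Eb[w(\sqrt{2\lambda\tau}Z)].
\]
\end{proposition}

\begin{proof}
Let
\begin{equation}\label{eq:psi}
\psi(y)=\prod_{i=1}^d(\cosh y_i)^{-\nu-1}.
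\end{equation}
This function is holomorphic on $S_1$, because there $\re\cosh z_i\ge\cos(1)\cosh(\re z_i)$. The same inequality gives $|\psi\phi(z)|\le\ee^{C\nu-|\re z|}$ on $S_\rho$. By Cauchy's inequalities, $\|D^\beta(\psi\phi)\|\le\ee^{C\nu}\beta!\rho^{-|\beta|}$.

The operator $\Bc(s)=\psi\Ac'(s)\psi^{-1}$ is obtained from $\Ac'(s)$ by replacing $\p_i$ with $\p_i+(\nu+1)\tanh y_i$. So it satisfies the hypotheses of Lemma \ref{lem:deriv}, for some $M_1$ that depends only on $d$ and $M$. Since $\psi(0)=1$, we have $\Pc_k^\Bc(\psi\phi)(0)=\Pc_k^{\Ac'}\phi(0)$. Now apply Lemmas \ref{lem:deriv} and \ref{lem:gauss}, with $p=C\nu$, to $\ee^{-C\nu}\psi\phi$. For the last assertion take $\theta=\lambda\tau$, and observe that $v/\psi$ is a classical solution of exponential growth of $(\p_s+\lambda\Ac')u=0$.
\end{proof}

The weights \eqref{eq:weights} come from mapping the strip onto a disc.

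\begin{lemma}\label{lem:sum}
Let $\sigma>0$ and $p\ge0$. Let $g$ be holomorphic for $|\im z|<\pi/(4\sigma)$, with $|g(z)|\le\ee^{2p\sigma|z|}$ and Taylor series $\sum_ng_nz^n$ at $0$. If $N\sigma^2\ge1$, then
\[
\Big|\Eb[(1+Z)g(Z)]-\sum_{n=0}^N\omega_{N,n}(\sigma)\,\mf_ng_n\Big|\le11\exp\Big(17(p+2)^2(\sigma^2+\sigma^{-2})-\frac J{64}\Big).
\]
\end{lemma}

\begin{proof}
The function $h(y)=g(\sigma^{-1}\artanh y)=\sum_jh_jy^j$ is holomorphic in the unit disc, and $|h(y)|\le(2/(1-|y|))^p$. Cauchy's inequality on $|y|=j/(j+1)$ gives $|h_j|\le\ee(4j)^p$ for $j\ge1$. Moreover
\[
\sum_{j\le N}h_jy^j=\sum_{n\le N}g_n\sigma^{-n}Q_{N,n}(y).
\]
Since $g(Z)=h(\tanh\sigma Z)$, the quantity to be estimated is at most $\sum_{j>N}|h_j|\mu_j$, where $\mu_j=\Eb[(1+|Z|)|\tanh\sigma Z|^j]$.

Let $j>N$ and $\ell=\log(j\sigma^2)\ge0$. For $r\ge0$ we have $\tanh r\le\exp(-\ee^{-2r})$. So on the event $\sigma|Z|\le\ell/4$,
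\[
|\tanh\sigma Z|^j\le\exp(-\ee^{\ell/2}/\sigma^2)\le\exp(-\ell^2/(8\sigma^2)).
\]
The Gaussian tail bound on the complementary event then gives $\mu_j\le4\exp(-\ell^2/(32\sigma^2))$.

Put $q=p+2$. We have $\log(4j)\le\ell+\sigma^2+2\sigma^{-2}$ and $q\ell\le\ell^2/(64\sigma^2)+16q^2\sigma^2$. Therefore
\[
|h_j|\mu_j\le\frac{4\ee}{j^2}(4j)^q\ee^{-\ell^2/(32\sigma^2)}\le\frac{4\ee}{j^2}\exp\Big(17q^2(\sigma^2+\sigma^{-2})-\frac{\ell^2}{64\sigma^2}\Big).
\]
Finally $\ell^2/\sigma^2\ge J$ and $\sum_{j\ge2}j^{-2}<1$.
\end{proof}

For the rest of this section the constants may also depend on $R$. Write $\hat f(\xi)=\int\ee^{\ii\xi\cdot y}f(y)\,\dd y$ and $\Gamma(y)=\Gamma(t,0;T,y)$.

\begin{lemma}\label{lem:fourier}
For $\xi,\eta\in\R^d$ with $|\eta|\le R$, we have $|\hat\Gamma(\xi+\ii\eta)|\le\ee^{C/\tau-c|\xi|}$.
\end{lemma}

\begin{proof}
We have $\hat\Gamma(\xi+\ii\eta)=u(t,0)$, where $u$ solves \eqref{eq:pde} with $\phi(y)=\ee^{\ii(\xi+\ii\eta)\cdot y}$. Choose a unit vector $e$ with $\xi\cdot e=|\xi|$, and put $e_s=(s-t)e/\tau$. Let $\psi$ be given by \eqref{eq:psi} with $\nu=R$. For real $\zeta$, the function $v_\zeta(s,y)=\psi(y)u(s,y+\zeta e_s)$ is the solution in $C([t,T];H^\infty)$ of
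\[
\p_sv+\psi\Big(\sum_{|\alpha|\le2}a_\alpha(s,y+\zeta e_s)D^\alpha-\frac\zeta\tau\,e\cdot\nabla\Big)(\psi^{-1}v)=0,\qquad v(T)=\ee^{\ii\zeta(\xi+\ii\eta)\cdot e}\psi\phi .
\]
If $r=r(d,M,\rho)\le\rho/4$ is small, this problem remains uniformly parabolic for complex $|\zeta|<2r$, and its solution is holomorphic in $\zeta$. For real $\zeta$ we have $v_\zeta(t,0)=u(t,0)$, so the same holds for $\zeta=\ii r$.

For this value of $\zeta$, the datum has $H^d$ norm at most $C(1+|\xi|)^d\ee^{-r|\xi|}$. The lower order coefficients and their derivatives up to order $d$ are bounded by $C/\tau$. The energy inequality in $H^d$ thus reads $-\p_s\|v\|_{H^d}^2\le C\tau^{-2}\|v\|^2_{H^d}$. Integrating over $[t,T]$ and using Sobolev's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:kernel}]
Let $\xi,\eta\in\R^d$ with $|\eta|\le R$, and set $z=(\xi+\ii\eta)\cdot(\xi+\ii\eta)/K$. Then $\re z=(|\xi|^2-|\eta|^2)/K$, $|z|\le(|\xi|^2+|\eta|^2)/K$, and
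\[
\hat G_K(\xi+\ii\eta)=\ee^{-z}\sum_{j<K}\frac{z^j}{j!}=1-\int_0^z\frac{\ee^{-q}q^{K-1}}{(K-1)!}\,\dd q .
\]
The sum is bounded in modulus by both $\ee^{|z|}$ and $2^K\ee^{|z|/2}$. The integral is bounded by $C(\ee|z|/K)^K$, and $|z|/K\le\ee^{-2}$ when $|\xi|\le K/4$ and $K\ge4R$. Hence, at the point $\xi+\ii\eta$ and for every $K\ge1$,
\begin{equation}\label{eq:filter}
|\hat G_K|\le C,\qquad|\hat G_K|\le C2^K\ee^{-|\xi|^2/(2K)},\qquad|1-\hat G_K|\le C\ee^{-K}\quad\text{if }|\xi|\le K/4 .
\end{equation}
Apply Fourier inversion on $\R^d+\ii\eta$, with $|\eta|=R$ and $\eta\cdot y=-R|y|$. Lemma \ref{lem:fourier} and \eqref{eq:filter} give
\begin{equation}\label{eq:smooth}
|\Gamma(y)-\Gamma*G_K(y)|\le\ee^{-R|y|}\int_{\R^d}\big|\hat\Gamma(1-\hat G_K)\big|(\xi+\ii\eta)\,\dd\xi\le\ee^{C/\tau-cK-R|y|}.
\end{equation}

The same shift of contour and the second bound in \eqref{eq:filter} give $|G_K(y')|\le\ee^{CK-R|\re y'|}$ for $y'\in S_\rho$. So $\phi=G_K(\cdot-y)$ satisfies $|\phi(y')|\le\ee^{CK-R|y|}\ee^{R|y'|}$ on $S_\rho$. Since $G_K$ is even, the solution with this datum has $u(t,0)=\Gamma*G_K(y)$.

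Apply Proposition \ref{prop:rep} with $\Ac'=\Ac$, $\nu=R$ and $\lambda=1$, and set $g(z)=w(\sqrt{2\tau}z)$. This function is even, and
\[
\Eb[(1+Z)g(Z)]=\Gamma*G_K(y),\qquad \mf_{2k}g_{2k}=\Pc_k\phi(0).
\]
If $\sigma^2\ge C\tau$ with $C$ large, then $\ee^{R|y|-CK}g$ satisfies the hypotheses of Lemma \ref{lem:sum} with $p\le C$. Thus
\[
|\Gamma*G_K(y)-\Gamma_{N,K,\sigma}(t,0;T,y)|\le\exp\big(CK-R|y|+C(\sigma^2+\sigma^{-2})-J/64\big).
\]
As $\sigma^{-2}\le1/\tau$, this and \eqref{eq:smooth} prove \eqref{eq:kernel}.

With the choices in i), $J\ge\log^2(N\tau)/(C\tau)$ for $N\tau\ge1$. The right side of \eqref{eq:kernel} is then at most $\exp((C_1-c_1\log^2(N\tau))/\tau)\,\ee^{-R|y|}$ for suitable $C_1,c_1>0$, which gives \eqref{eq:rate} when $N\tau$ is large. With the choices in ii), $\sigma^2=o(K)$ and $K=o(J)$ as $N\to\infty$, and the assertion follows.
\end{proof}

\section{Proof of Theorem \ref{th:lower}: optimality of the rate}\label{sec:lower}

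Let $h(r)=\tanh^{2N}(r/2)$. This function vanishes to order $2N$ at $0$, and $|h|\le1$ for $|\im r|<1$. So the operators $\Ac^0=\Delta$ and $\Ac^1=\Delta+\frac12h(y_1)\p_1^2$ satisfy Assumption \ref{ass:main}, and their coefficients agree at $0$ up to order $N$.

The first coordinate of the diffusion generated by $\Ac^1$ solves $\dd X=\sqrt{2+h(X)}\,\dd W$ with $X_0=0$. It is a Brownian motion run with a clock whose speed lies in $[2,3]$. Hence
\[
I:=\int_{\R^d}y_1^2\,(\Gamma^1-\Gamma^0)(t,0;T,y)\,\dd y=\Eb\int_0^\tau h(X_s)\,\dd s\ge\frac13\int_\tau^{2\tau}\Eb[h(\sqrt sZ)]\,\dd s .
\]
Put $\ell=\log(N\tau)>1$. For $r\ge\ell$ we have $\tanh(r/2)\ge\exp(-3\ee^{-r})$, and therefore $h(r)\ge\ee^{-6/\tau}$. For $s\ge\tau$ we have $\Pb(\sqrt sZ\ge\ell)\ge c\,\ee^{-\ell^2/\tau}$, with an absolute constant $c$. Since $\tau\ge\ee^{-1/\tau}$, it follows that $I\ge\frac c3\ee^{-8\ell^2/\tau}$. On the other hand, $I$ is at most $\int y_1^2\ee^{-|y|}\dd y$ times the supremum in the statement. \qed

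\section{Proof of Theorem \ref{th:taylor}: summation of the Taylor expansion}\label{sec:taylor}

For $0<\eps\le1$, let $u^\eps$ solve \eqref{eq:pde} with $\Ac$ replaced by $\Ac^\eps=\sum_\alpha a_\alpha(s,\eps y)D^\alpha$. Set $U(\eps)=u^\eps(t,0)$, so that $U(1)=u(t,0)$. We first check that
\begin{equation}\label{eq:asympt}
U(\eps)=\sum_{n=0}^N\eps^nu_n(t,0)+O(\eps^{N+1})\qquad\text{for each fixed }N .
\end{equation}
By induction in \eqref{eq:un}, each $u_n$ and each of its spatial derivatives grow at most exponentially. The difference $u^\eps-\sum_{n\le N}\eps^nu_n$ vanishes at time $T$. As in \cite{LPP}, its image under $\p_s+\Ac^\eps$ is
\[
-\sum_{n=0}^N\eps^n\Big(\Ac^\eps-\sum_{h=0}^{N-n}\eps^h\Ac_h\Big)u_n .
\]
By Taylor's formula this is $O(\eps^{N+1}\ee^{C|y|})$ for some $C$ independent of $\eps$. Duhamel's formula and the Gaussian upper bound, which is uniform in $\eps$, give \eqref{eq:asympt}.

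The function $u^\eps(s,y/\eps)$ solves the equation with operator $\sum_\alpha\eps^{|\alpha|}a_\alpha(s,y)D^\alpha$ and datum $\phi(y/\eps)$. To separate the roles of $\eps$, we introduce for $\mu\in\Cb$
\[
\Ac'_\mu=\sum_{|\alpha|\le2}\mu^{2-|\alpha|}a_\alpha D^\alpha,\qquad\phi_\mu(y)=\phi(\mu y).
\]
Proposition \ref{prop:rep} applies with $\nu=1+b|\mu|$. It gives functions $w(\cdot,\mu)$ on the strip $\Sigma=\{|\im\zeta|<\delta\}$, which does not depend on $\mu$. With $Y=\sqrt{2\tau}Z$, and taking $\lambda=\eps^2$ and $\mu=1/\eps$ in the second formula, we have
\begin{equation}\label{eq:wmu}
|w(\zeta,\mu)|\le\ee^{C(1+b|\mu|)(1+|\zeta|)},\qquad U(\eps)=\Eb[w(\eps Y,1/\eps)].
\end{equation}

Write $w(\zeta,\mu)=\sum_kw_k(\mu)\zeta^{2k}$ near $\zeta=0$. When $\Ac'_\mu$ acts on a term $\mu^jf(y)(D^\beta\phi)(\mu y)$, it raises the power of $\mu$ by at most two. So $w_k$ is a polynomial of degree at most $2k$. By \eqref{eq:wmu} and Vitali's theorem, $w$ is continuous in $\mu$. Its integral in $\mu$ over a closed curve vanishes for small $\zeta$, and therefore on all of $\Sigma$. Hence $w$ is holomorphic on $\Sigma\times\Cb$.

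Define $W(\zeta,\theta)=w(\zeta,\theta/\zeta)$ for $\zeta\ne0$. The terms of $\sum_kw_k(\theta/\zeta)\zeta^{2k}$ are polynomials in $(\zeta,\theta)$, and the series converges uniformly for $|\zeta|=\delta/2$ and $\theta$ bounded. By the maximum principle, $W$ extends holomorphically to $\Sigma\times\Cb$. Using \eqref{eq:wmu} for $|\zeta|\ge\delta/2$ and the maximum principle for $|\zeta|<\delta/2$, we obtain
\begin{equation}\label{eq:W}
|W(\zeta,\theta)|\le\ee^{C(1+|\zeta|+b|\theta|)},\qquad U(\eps)=\Eb[W(\eps Y,Y)].
\end{equation}

It remains to remove the second variable. Expand $W(\zeta,\theta)=\sum_mW_m(\zeta)\theta^m$. Cauchy's inequalities give
\[
|W_m(\zeta)|\le\ee^{C(1+|\zeta|)}(Cb)^m/m! .
\]
Since $W(-\zeta,-\theta)=W(\zeta,\theta)$, the function $W_m$ has the parity of $m$. For $f$ holomorphic and of exponential growth in a strip, Gaussian integration by parts gives
\[
\Eb[Z^{m+2}f(\eps Y)]=\Eb\big[Z^m\big((\zeta\p_\zeta+m+1)f\big)(\eps Y)\big].
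\]
Let $\Dc_m=\prod_{i=1}^{\lfloor m/2\rfloor}(\zeta\p_\zeta+m+1-2i)$. This operator preserves parity, so iteration yields
\begin{equation}\label{eq:ibp}
\Eb[Z^mW_m(\eps Y)]=\Eb[(1+Z)\,(\Dc_mW_m)(\eps Y)].
\end{equation}
For $|\im\zeta|<\delta/2$, apply Cauchy's inequality once for each factor of $\Dc_m$, on discs whose radii decrease by $\delta/(2m)$ at each step. Using $m^m\le\ee^mm!$, we find
\[
|\Dc_mW_m(\zeta)|\le\ee^{C(1+|\zeta|)}\big(Cm(1+|\zeta|)\big)^{m/2}\frac{(Cb)^m}{m!}\le\ee^{C(1+|\zeta|)}\frac{\big(Cb\sqrt{1+|\zeta|}\big)^m}{\sqrt{m!}} .
\]
By the Cauchy--Schwarz inequality, $\sum_mr^m/\sqrt{m!}\le\sqrt2\,\ee^{r^2}$. Therefore
\[
g(z):=\sum_{m\ge0}(2\tau)^{m/2}(\Dc_mW_m)(\sqrt{2\tau}z)
\]
is holomorphic for $|\im z|<\delta/\sqrt{8\tau}$, and $|g(z)|\le\exp(Cb^2(1+\sqrt\tau|z|))$. By \eqref{eq:W}, \eqref{eq:ibp} and dominated convergence,
\[
U(\eps)=\Eb[(1+Z)g(\eps Z)],\qquad0<\eps\le1 .
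\]
All the derivatives of $g$ grow at most exponentially on $\R$, so the right side has the asymptotic expansion $\sum_n\mf_ng_n\eps^n$. Comparison with \eqref{eq:asympt} shows that $\mf_ng_n=u_n(t,0)$. Thus $g$ is the function in the statement, and $\eps=1$ gives the representation of $u(t,0)$. Finally, \eqref{eq:taylor} follows from Lemma \ref{lem:sum} applied to $\ee^{-Cb^2}g$ with $p=Cb^2$. \qed

\section{Proof of Theorem \ref{th:noise}: degenerate diffusions}\label{sec:noise}

Let $\Lc=\sum_{i=1}^mV_i^2$ and $\varpi(y)=(1+|y|^2)^{-d-2}$. We use the inner product
\[
\langle f,g\rangle_*=\sum_{|\beta|\le d}\int_{\R^d}D^\beta f\,\overline{D^\beta g}\,\varpi\,\dd y
\]
and its norm $\|\cdot\|_*$. Define $v_k$ by the transport equations
\[
(\p_s+V_0)v_0=0,\quad v_0(T)=\phi,\qquad\qquad(\p_s+V_0)v_k=-\Lc v_{k-1},\quad v_k(T)=0 .
\]

\begin{lemma}\label{lem:deg}
Suppose that $\phi$ and the $V_i$ are smooth and compactly supported in space, with all spatial derivatives continuous. Analyticity is not required. Then $F$ extends holomorphically to $\re\lambda>0$, and for $n\ge1$
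\begin{equation}\label{eq:deg}
\Big|F(\lambda)-\sum_{k<n}v_k(0,x)\lambda^k\Big|\le C|\lambda|^n\exp\Big(C\frac{|\lambda|^2}{\re\lambda}\Big)\int_0^T\|\Lc v_{n-1}(s)\|_*\,\dd s .
\end{equation}
The constant $C$ depends only on $d,m,T,x$, and on bounds for $|V_i(s,0)|$ and for the derivatives of the $V_i$ of orders $1,\dots,d$.
\end{lemma}

\begin{proof}
Let $V$ be one of the $V_i$ or a coordinate field. For $|\beta|\le d$, the commutator $[D^\beta,V]$ has order at most $|\beta|$ and coefficients bounded by $C$. Also $|\dive(\varpi V)|\le C\varpi$. Integration by parts gives
\[
|\langle Vf,g\rangle_*+\langle f,Vg\rangle_*|\le C\|f\|_*\|g\|_* .
\]
It follows that $\re\langle Vf,f\rangle_*\le C\|f\|_*^2$ and
\[
\re\langle\lambda V^2f,f\rangle_*\le-\re\lambda\,\|Vf\|_*^2+C|\lambda|\,\|Vf\|_*\|f\|_*\le C\frac{|\lambda|^2}{\re\lambda}\|f\|_*^2 .
\]
For $0<\eta\le1$ let $\Bc_\eta=V_0+\lambda\Lc+\eta\Delta$. The operator $\p_s+\Bc_\eta$ is uniformly parabolic, and
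\[
\re\langle\Bc_\eta f,f\rangle_*\le C(1+|\lambda|^2/\re\lambda)\|f\|_*^2 .
\]
Let $v^\eta$ solve $(\p_s+\Bc_\eta)v^\eta=0$ with $v^\eta(T)=\phi$. It is holomorphic in $\lambda$. The difference $v^\eta-\sum_{k<n}\lambda^kv_k$ vanishes at time $T$, and its image under $\p_s+\Bc_\eta$ is $-\lambda^n\Lc v_{n-1}-\eta\sum_{k<n}\lambda^k\Delta v_k$. Gronwall's and Sobolev's inequalities give \eqref{eq:deg} for $v^\eta(0,x)$, up to a term that is $O(\eta)$ locally uniformly in $\lambda$.

For real $\lambda>0$ we have $v^\eta(0,x)\to F(\lambda)$ as $\eta\to0$, by the stability of stochastic differential equations with Lipschitz coefficients. Vitali's theorem completes the proof.
\end{proof}

We also recall the inversion formula for the Laplace transform. Let $H$ be holomorphic for $\re\lambda>0$, and suppose that $H(\lambda)=O(|\lambda|^n)$ on every disc $\{|\lambda|^2\le r\re\lambda\}$, for some $n\ge1$. Then
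\[
\check H(\zeta)=\frac1{2\pi\ii}\int_{\re z=r}\ee^{z\zeta}H(1/z)\frac{\dd z}z
\]
does not depend on $r>0$, belongs to $C^{n-1}(\R)$ and vanishes for $\zeta\le0$. Moreover $H(\lambda)=\int_0^\infty\ee^{-\zeta}\check H(\lambda\zeta)\,\dd\zeta$ for $\lambda>0$.

\begin{proof}[Proof of Theorem \ref{th:noise}]
The constants in this proof may depend on the data, but not on $n$. The It\^o coefficients of $X^\lambda$ are locally Lipschitz with linear growth, so $X^\lambda$ is well defined and does not explode.

\emph{Step 1: the integral representation.} Multiply $\phi$ and the $V_i$ by $\chi(y/j)$, where $\chi\in C_0^\infty$ equals $1$ near $0$. The resulting fields have linear growth and bounded derivatives of each positive order, uniformly in $j\ge1$. The corresponding functions $v_0$ have uniformly bounded derivatives of each order. So the derivatives of $\Lc v_0$ up to order $d$ are $O(1+|y|^2)$, and $\|\Lc v_0\|_*\le C$.

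Apply Lemma \ref{lem:deg} with $n=1$ and let $j\to\infty$. By non-explosion and Vitali's theorem, $F$ extends holomorphically to $\re\lambda>0$. With $c_0=v_0(0,x)$, it satisfies
\[
|F(\lambda)-c_0|\le C|\lambda|\exp(C|\lambda|^2/\re\lambda).
\]
Let $H=F-c_0$ and define $B=c_0+\check H$ on $[0,\infty[$. This function is continuous and satisfies \eqref{eq:borel}. Taking $r=(1+\zeta)^{-1/2}$ in the definition of $\check H$ gives $|B(\zeta)|\le C\ee^{C\sqrt\zeta}$. It remains to show that $B$ is analytic on $[0,\zeta_0]$ for any fixed $\zeta_0>0$, and to identify its Taylor series. From now on the constants may depend on $\zeta_0$.

\emph{Step 2: localization.} Let $\Phi_s$ be the flow of $V_0$ from time $0$. By It\^o's formula, $Y_s=\Phi_s^{-1}(X_s^\lambda)$ has generator $\lambda\sum_i\tilde V_i^2$, where $\tilde V_i(s)$ is the pull-back of $V_i(s)$ by $\Phi_s$. Solutions of ordinary differential equations with holomorphic coefficients depend holomorphically on the initial point. Hence the $\tilde V_i$ and $\tilde\phi=\phi\circ\Phi_T$ have bounded holomorphic extensions near every compact set, uniformly in $s$.

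For $\lambda\le1$, the process $\log(1+|X^\lambda|^2)$ has bounded drift, and its martingale part has quadratic variation at most $C\lambda$. Also $|Y_s|\le C(1+|X_s^\lambda|)$. By the exponential martingale inequality, there is an open ball $\Omega\ni x$ such that
\[
\Pb(Y\text{ leaves }\Omega\text{ by time }T)\le\ee^{-\zeta_0/\lambda},\qquad0<\lambda\le1 .
\]
Let $\Omega'$ be a larger concentric ball. Multiply the $\tilde V_i$ by a fixed cutoff function equal to $1$ near $\overline{\Omega'}$, and let $\tilde\Lc$ be the sum of the squares of the resulting fields. By \citet[Theorem 1.4.2]{Hormander}, there are $\chi_n\in C_0^\infty(\Omega')$ with $0\le\chi_n\le1$, $\chi_n=1$ on $\Omega$, and
\[
|D^\beta\chi_n|\le(Cn)^{|\beta|},\qquad|\beta|\le2n+d .
\]
Set $\phi_n=\chi_n\tilde\phi$, and let $F_n(\lambda)$ be the expectation associated with $\lambda\tilde\Lc$ and $\phi_n$. Then
\begin{equation}\label{eq:loc}
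|F(\lambda)-F_n(\lambda)|\le C\ee^{-\zeta_0/\lambda},\qquad0<\lambda\le1 .
\end{equation}
By Lemma \ref{lem:deg}, each $F_n$ has a full asymptotic expansion. By \eqref{eq:loc}, $F$ and all the $F_n$ have the same expansion $\sum_kc_k\lambda^k$.

\emph{Step 3: factorial bounds.} We claim that
\begin{equation}\label{eq:iter}
|D^\beta\tilde\Lc(s_1)\cdots\tilde\Lc(s_n)\phi_n|\le(Cn)^{2n+d},\qquad|\beta|\le d .
\end{equation}
The left side vanishes outside $\Omega'$. At a point $y\in\Omega'$, we may replace $\phi_n$ by its Taylor polynomial of degree $2n+d$ at $y$. Since $|D^\gamma\phi_n|\le C(Cn)^{|\gamma|}$ for $|\gamma|\le2n+d$, this polynomial is bounded by $\ee^{Cn}$ on the unit polydisc centered at $y$. The fields are holomorphic and bounded on a polydisc of fixed radius centered at $y$. Applying Cauchy's inequality at most $2n+d$ times, on nested polydiscs, proves \eqref{eq:iter}.

The localized problem has $V_0=0$, so its functions $v_k$ are iterated time integrals of the products in \eqref{eq:iter}. The integral in \eqref{eq:deg} is therefore at most $CT^n(Cn)^{2n+d}/n!\le C^{n+1}n!$. Thus $H_n(\lambda)=F_n(\lambda)-\sum_{k<n}c_k\lambda^k$ satisfies
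\[
|H_n(\lambda)|\le C^{n+1}n!\,|\lambda|^n\exp(C|\lambda|^2/\re\lambda).
\]
Letting $\lambda\downarrow0$ gives $|c_n|\le C^{n+1}n!$. The function $B_n(\zeta)=\sum_{k<n}c_k\zeta^k/k!+\check H_n(\zeta)$ is of class $C^{n-1}$ and represents $F_n$ as in \eqref{eq:borel}. Taking $r=1$ in the definition of $\check H_n$, we see that $B_n(\zeta)=O(\ee^\zeta)$ and
\begin{equation}\label{eq:Bn}
B_n^{(n-1)}(0)=c_{n-1},\qquad|B_n^{(n-1)}|\le C^{n+1}n!\quad\text{on }[0,\zeta_0].
\end{equation}

\emph{Step 4: conclusion.} By \eqref{eq:loc}, $\int_0^\infty\ee^{-z\zeta}(B-B_n)(\zeta)\,\dd\zeta=O(\ee^{-\zeta_0z})$ as $z\to+\infty$. The part of this integral over $[\zeta_0,\infty[$ is also $O(\ee^{-\zeta_0z})$. So the function
\[
z\longmapsto\int_0^{\zeta_0}\ee^{z(\zeta_0-\zeta)}(B-B_n)(\zeta)\,\dd\zeta
\]
is bounded on the positive real axis. It is also entire, of exponential type, and bounded for $\re z\le0$. The Phragm\'en--Lindel\"of principle in the two remaining quadrants shows that it is bounded, hence constant. Letting $z\to-\infty$ shows that it vanishes.

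Therefore $B=B_n$ on $[0,\zeta_0]$ for every $n$. By \eqref{eq:Bn}, $B$ is real analytic on $[0,\zeta_0]$ and $B^{(k)}(0)=c_k$ for all $k$. Since $\zeta_0$ is arbitrary, the theorem is proved.
\end{proof}

\begin{thebibliography}{}

\bibitem[A\"{\i}t-Sahalia(2002)]{AS02}
A\"{\i}t-Sahalia, Y. (2002). Maximum likelihood estimation of discretely sampled diffusions: a closed-form approximation approach. \emph{Econometrica 70}, 223--262.

\bibitem[A\"{\i}t-Sahalia(2008)]{AS08}
A\"{\i}t-Sahalia, Y. (2008). Closed-form likelihood expansions for multivariate diffusions. \emph{Ann. Statist. 36}, 906--937.

\bibitem[Albeverio and Smii(2018)]{AlSm}
Albeverio, S. and B.~Smii (2018). Borel summation of the small time expansion of some SDE's driven by Gaussian white noise. \emph{arXiv:1810.13158}.

\bibitem[Babin(1985)]{Babin}
Babin, A.~V. (1985). Construction and investigation of solutions of differential equations by methods in the theory of approximation of functions. \emph{Math. USSR-Sb. 51}, 141--167.

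\bibitem[Costin et~al.(2012)]{CPT}
Costin, O., H.~Park, and Y.~Takei (2012). Borel summability of the heat equation with variable coefficients. \emph{J. Differential Equations 252}, 3076--3092.

\bibitem[Filipovi\'c et~al.(2013)]{FMS}
Filipovi\'c, D., E.~Mayerhofer, and P.~Schneider (2013). Density approximations for multivariate affine jump-diffusion processes. \emph{J. Econometrics 176}, 93--111.

\bibitem[Friedman(1964)]{Friedman}
Friedman, A. (1964). \emph{Partial Differential Equations of Parabolic Type}. Prentice-Hall.

\bibitem[Harg\'e(2013)]{Harge}
Harg\'e, T. (2013). Borel summation of the small time expansion of the heat kernel. The scalar potential case. \emph{arXiv:1301.7742}.

\bibitem[Hoffman et~al.(1991)]{Hoffman}
Hoffman, D.~K., N.~Nayar, O.~A. Sharafeddin, and D.~J. Kouri (1991). Analytic banded approximation for the discretized free propagator. \emph{J. Phys. Chem. 95}, 8299--8305.

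\bibitem[H\"ormander(1990)]{Hormander}
H\"ormander, L. (1990). \emph{The Analysis of Linear Partial Differential Operators I} (2nd ed.). Springer.

\bibitem[Kannai(1977)]{Kannai}
Kannai, Y. (1977). Off diagonal short time asymptotics for fundamental solutions of diffusion equations. \emph{Comm. Partial Differential Equations 2}, 781--830.

\bibitem[Kotake and Narasimhan(1962)]{KN}
Kotake, T. and M.~S. Narasimhan (1962). Regularity theorems for fractional powers of a linear elliptic operator. \emph{Bull. Soc. Math. France 90}, 449--471.

\bibitem[Kristensen et~al.(2023)]{KLM}
Kristensen, D., Y.~J. Lee, and A.~Mele (2023). Closed-form approximations of moments and densities of continuous-time Markov models. \emph{arXiv:2308.09009}.

\bibitem[Kunitomo and Takahashi(2003)]{KT}
Kunitomo, N. and A.~Takahashi (2003). On validity of the asymptotic expansion approach in contingent claim analysis. \emph{Ann. Appl. Probab. 13}, 914--952.

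\bibitem[Le~Guillou and Zinn-Justin(1977)]{LGZJ}
Le~Guillou, J.~C. and J.~Zinn-Justin (1977). Critical exponents for the $n$-vector model in three dimensions from field theory. \emph{Phys. Rev. Lett. 39}, 95--98.

\bibitem[Lewis and Pirjol(2021)]{LP}
Lewis, A.~L. and D.~Pirjol (2021). Proof of non-convergence of the short-maturity expansion for the SABR model. \emph{arXiv:2107.12439}.

\bibitem[Li et~al.(2026)]{LLT}
Li, S., Y.~Li, and X.~Tang (2026). Heat kernel and resurgence. \emph{arXiv:2606.21909}.

\bibitem[Lorig et~al.(2015)]{LPP}
Lorig, M., S.~Pagliarani, and A.~Pascucci (2015). Analytical expansions for parabolic equations. \emph{SIAM J. Appl. Math. 75}, 468--491.

\bibitem[Lutz et~al.(1999)]{LMS}
Lutz, D.~A., M.~Miyake, and R.~Sch\"afke (1999). On the Borel summability of divergent solutions of the heat equation. \emph{Nagoya Math. J. 154}, 1--29.

\bibitem[{\L}ysik(2014)]{Lysik}
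{\L}ysik, G. (2014). The Borel summable solutions of heat operators on a real analytic manifold. \emph{J. Math. Anal. Appl. 410}, 117--123.

\bibitem[Nelson(1959)]{Nelson}
Nelson, E. (1959). Analytic vectors. \emph{Ann. of Math. 70}, 572--615.

\bibitem[Sokal(1980)]{Sokal}
Sokal, A.~D. (1980). An improvement of Watson's theorem on Borel summability. \emph{J. Math. Phys. 21}, 261--263.

\bibitem[Watanabe(1987)]{Watanabe}
Watanabe, S. (1987). Analysis of Wiener functionals (Malliavin calculus) and its applications to heat kernels. \emph{Ann. Probab. 15}, 1--39.

\bibitem[Yang et~al.(2019)]{YCW}
Yang, N., N.~Chen, and X.~Wan (2019). A new delta expansion for multivariate diffusions via the It\^o--Taylor expansion. \emph{J. Econometrics 209}, 256--288.

\end{thebibliography}

\end{document}
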